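# Existence of time-periodic solutions to a fluid–structure interaction problem with arbitrarily large forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nonlinear, moving boundary fluid–structure interaction (FSI) problem driven by time-periodic forces. The fluid obeys the 2D or 3D incompressible Navier–Stokes equations in a channel with a rigid bottom. The top of the channel is a thin viscoelastic plate with mass. Time-periodic solutions of such problems have so far been constructed only for small forcing. We prove that a time-periodic weak solution exists for forcing of any size, any period, and any fluid volume. The plate is allowed to touch the bottom, and we show that this cannot be avoided. Approximate solutions are fixed points of the period map of a kinematically coupled splitting scheme. The main new ingredient is an energy bound that does not depend on the distance between the plate and the bottom. As a consequence, we also obtain steady solutions for arbitrarily large time-independent forces, in which case the plate may be purely elastic.

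## 1. Introduction

### 1.1 Problem definition

Let $n\in\{1,2\}$, $\omega=\mathbb R^n/\mathbb Z^n$ and $I=\mathbb R/T\mathbb Z$. Functions of $t\in I$ are thus $T$-periodic. The unknown height of the plate is $h(t,x)\ge0$, and the fluid occupies
$$\Omega_{h(t)}=\{(x,y)\in\omega\times\mathbb R:\ 0<y<h(t,x)\}.$$
We write $u=(u^x,u^y)$ for the horizontal and vertical parts of a vector. The flow is governed by
$$\textbf{FLUID:}\qquad \partial_tu+(u\cdot\nabla)u=\operatorname{div}\sigma+f,\qquad \operatorname{div}u=0\quad\text{in }\Omega_{h(t)},\tag{1.1}$$
where $\sigma=-p\,\mathrm{Id}+\nabla u+\nabla u^{\top}$. The plate moves vertically and satisfies
$$\textbf{STRUCTURE:}\qquad \partial_{tt}h+\Delta^2h-\gamma\Delta\partial_th=g+\mathcal F\quad\text{on }\omega,\tag{1.2}$$
where $\gamma>0$ may be arbitrarily small. **The coupling** consists of two conditions.

- **The kinematic coupling condition:**
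$$u(t,x,h(t,x))=\partial_th(t,x)\,e_y.\tag{1.3}$$
- **The dynamic coupling condition:**
$$\mathcal F=-\sigma(t,x,h(t,x))\,(-\nabla h,1)\cdot e_y.\tag{1.4}$$

The fluid adheres to the **bottom**, and its **volume** $m>0$ is prescribed:
$$u(t,x,0)=0,\qquad \int_\omega h(t,x)\,dx=m.\tag{1.5}$$

The **data** are $g\in L^2(I\times\omega)$ and $f=f_1+f_2$, where $f_1\in L^2(I\times\omega\times\mathbb R_+)$ and $t\mapsto\|f_2(t)\|_{L^\infty}$ is square integrable. A pulsating pressure gradient $f_2=P(t)e_1$ is included. We put
$$F(t)=\|f_1(t)\|_{L^2}+\sqrt m\,\|f_2(t)\|_{L^\infty}+\|g(t)\|_{L^2}.$$
Nothing is assumed about the size of $F$. The densities, the viscosity and the bending stiffness have been set to 1, and their values play no role below.

### 1.2 Motivation

Blood flow in a compliant vessel and flow in a membrane pump are driven periodically. The regime of interest is the one that repeats with the forcing, and the deformations in that regime need not be small. It is therefore natural to ask whether a periodic regime exists for every load.

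In a rigid container this follows from the energy inequality, because viscosity controls the whole energy. With an elastic wall, viscosity gives no control of a slowly varying deformation. The usual remedy is to test the equations with the displacement. That test function moves fluid through the narrowest part of the channel, so the resulting estimate degenerates as the channel closes. Small forcing keeps the channel open. Large forcing can close it (Proposition 1), and a different estimate is needed.

### 1.3 Literature review

Weak solutions of the initial-value problem, up to the time of contact, were constructed by Chambolle, Desjardins, Esteban and Grandmont [4] for viscoelastic plates and by Grandmont [7] for elastic plates. Muha and Čanić [15, 16] gave a constructive proof, which in [16] covers multi-layered walls. It is based on the kinematically coupled scheme of [10].

In two dimensions, Grandmont and Hillairet [8] proved that a damped beam does not reach the bottom in finite time. Liu [12] recently removed the damping. Casanova, Grandmont and Hillairet [3] introduced a notion of weak solution that remains meaningful at contact, and we use their notion. The no-contact theorems give no lower bound on the gap for a periodic solution, since they start from a given initial gap.

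Time-periodic strong solutions for a damped beam were found by Casanova [2]. Time-periodic weak solutions in three dimensions were found by Mîndrilă and Schwarzacher [14] for an elastic plate, and by Mîndrilă [13] for a nonlinear Koiter plate over a laterally periodic channel. All these results require small forcing, and [13] points to contact as the obstacle for large forcing. Steady incompressible FSI was treated for small data in [6]. For a compressible fluid, periodic solutions are constructed in [11], for a viscoelastic beam immersed in a periodic box without a rigid wall. To our knowledge, there is no previous large-data result for the incompressible problem.

Our construction uses the key idea of [15, 16]. The problem is split so that the inertia of the thin interface is carried by the fluid sub-problem, which is solved on a frozen domain. Each step is then uniquely solvable and satisfies the energy inequality. For the periodic problem this gives a continuous, compact period map, even though uniqueness is unknown for the 3D equations.

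The uniform estimate uses the test function of [8], a counterpart of the Bernis–Friedman entropy for thin films [1]. In [8] it serves to bound $\int_\omega h^{-1}$. Here we use the fact that this quantity drops out over a period. We then show, also in three dimensions, that all the remaining terms are *independent of $\min h$* and *sublinear in the energy*.

## 2. The energy of the coupled problem

We write $\|\cdot\|_p$ for the norm of $L^p(\omega)$, $\|\cdot\|_{\Omega_h}$ for the norm of $L^2(\Omega_h)$, and $v=\partial_th$. The energy, the dissipation and the power of the loads are
$$E=\tfrac12\big(\|u\|_{\Omega_h}^2+\|v\|_2^2+\|\Delta h\|_2^2\big),\qquad D=\|\nabla u\|_{\Omega_h}^2+\gamma\|\nabla v\|_2^2,$$
$$\mathcal W(u,v)=\int_{\Omega_h}f\cdot u+\int_\omega gv.$$
Since $|\Omega_h|=m$,
$$|\mathcal W(u,v)|\le F\big(\|u\|_{\Omega_h}^2+\|v\|_2^2\big)^{1/2}.\tag{2.1}$$

For divergence-free fields whose horizontal part vanishes on the boundary, Korn's equality [4, 16] allows us to write the viscous form as $\int\nabla u:\nabla\phi$. Multiplying (1.1) by $u$ and (1.2) by $v$ then gives, formally,
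$$\frac{d}{dt}E+D=\mathcal W(u,v).$$
Integration over $I$ yields $\int_ID=\int_I\mathcal W(u,v)$. This identity does not contain the bending energy, which will be estimated in Section 7.

## 3. Weak solutions

### 3.1 Notation and function spaces

Fluid velocities are always extended by zero below the bottom and by the plate velocity above the plate. For continuous $h\ge0$, let $\mathcal V(h)$ be the space of pairs $(u,v)\in H^1_{loc}(\omega\times\mathbb R)^{n+1}\times H^1(\omega)$ such that
$$\operatorname{div}u=0,\qquad u=0\ \text{ for }y<0,\qquad u=v\,e_y\ \text{ for }y>h(x).$$
For such a pair,
$$u^y=-\int_0^y\operatorname{div}_xu^x\,dy',\qquad v=-\operatorname{div}q,\qquad q:=\int_0^\infty u^x\,dy.\tag{3.1}$$
In particular, $\int_\omega v=0$. Conversely, every $\phi^x\in C_c^\infty(\Omega_h)^n$ *generates* a smooth pair $(\phi,\psi)\in\mathcal V(h)$ through (3.1).

**Lemma 1.** *The generated pairs are dense in $\mathcal V(h)$ for the norm of $L^2(\Omega_h)\times L^2(\omega)$.*

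*Proof.* By (3.1), it suffices to approximate $u^x$ in $H^1$ by elements of $C_c^\infty(\Omega_h)^n$. Let $s$ be the positive or the negative part of a component of $u^x$. The functions
$$s_r(x,y)=\min\{s(x,y+r),\,s(x,y-r)\}$$
converge to $s$ in $H^1$ as $r\downarrow0$. They vanish outside $\{r\le y\le h(x)-r\}$, which is a compact subset of $\Omega_h$. It remains to mollify them. ∎

### 3.2 Weak solutions on the moving domain

Let $Q_h=\{(t,x,y):t\in I,\ (x,y)\in\Omega_{h(t)}\}$, and define
$$\begin{aligned}\mathcal A(u,h;\phi,\psi)={}&\int_{Q_h}\big(-u\cdot\partial_t\phi-(u\cdot\nabla)\phi\cdot u+\nabla u:\nabla\phi\big)\\&+\int_I\int_\omega\big(-v\,\partial_t\psi+\Delta h\,\Delta\psi+\gamma\nabla v\cdot\nabla\psi\big).\end{aligned}$$

**Definition 1.** A pair $(u,h)$ is a *time-periodic weak solution* of (1.1)–(1.5) if:

1. $h\in C(I\times\omega)\cap L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$, with $h\ge0$ and $\int_\omega h=m$;
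2. $(u(t),\partial_th(t))\in\mathcal V(h(t))$ for a.e. $t$, $E\in L^\infty(I)$, and $\int_ID\le\int_I\mathcal W(u,v)$;
3. for every pair $(\phi,\psi)$ generated by some $\phi^x\in C_c^\infty(Q_h)^n$,
$$\mathcal A(u,h;\phi,\psi)=\int_I\mathcal W(\phi,\psi).\tag{3.2}$$

This is the test class of [3]. For smooth solutions with $h>0$, identity (3.2) is equivalent to (1.1), (1.2) and (1.4).

Contact has to be allowed in any result that covers all loads.

**Proposition 1.** *Let $f=0$ and $g=A\cos2\pi x_1$, with $|A|\ge(2\pi)^4m$. Then every time-periodic weak solution has $\min h=0$.*

*Proof.* We have $\int_ID\le\int_I\int_\omega g\,\partial_th=0$. Hence $u=0$ and $h$ does not depend on time. Suppose $h>0$. The fields $\phi^x=\xi(x)\theta(y)$ with $\theta\in C_c^\infty(0,\min h)$ generate all smooth $\psi$ of mean zero. Thus $\Delta^2h=g$, so $h=m+A(2\pi)^{-4}\cos2\pi x_1$. This function is not strictly positive. ∎

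**Remark.** There is no a priori bound in the class of all weak solutions. Take $f=g=0$, $u=0$ and $0<\ell<1$. Let $h=30m\ell^{-5}x_1^2(\ell-x_1)^2$ for $0<x_1<\ell$, and $h=0$ elsewhere. Since $\Delta^2h$ is constant where $h>0$, this is a weak solution, and its energy is of order $\ell^{-5}$. It describes a plate glued to the bottom, and $h\notin H^3$. The solutions constructed below belong to $L^2(I;H^3)$ and are limits of contact-free motions.

## 4. The ALE formulation and Lie splitting

### 4.1 The regularized problem

Fix $N\in\mathbb N$. Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable, with mean zero. Put
$$\mathcal H_N=\{h\in m+X_N:h>0\},\qquad \mathcal V_N(h)=\{(u,v)\in\mathcal V(h):v\in X_N\}.$$
We add a repulsive potential to the elastic energy:
$$\mathcal E_N(h)=\int_\omega\Big(\tfrac12|\Delta h|^2+\frac1{Nh^6}\Big),\qquad E_N=E+\frac1N\int_\omega h^{-6}.$$
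The functional $\mathcal E_N$ is smooth and convex on $\mathcal H_N$. Moreover,
$$\mathcal E_N(h)\le L\quad\Longrightarrow\quad h\ge c(L,m)\,N^{-1/2}.\tag{4.1}$$
Indeed, such an $h$ is bounded in $H^2\subset C^{0,1/2}$. If $\mu=\min h\le1$, then $h\le2\mu$ on a ball of radius $c\mu^2$, so $NL\ge c\mu^{2n-6}\ge c\mu^{-2}$. In particular, the sublevel sets of $\mathcal E_N$ are compact subsets of $\mathcal H_N$.

**Definition 2.** A *regularized solution with load factor* $\lambda\in[0,1]$ is a pair $(u,h)$ with the following properties.

1. $h:I\to\mathcal H_N$ is Lipschitz, $(u(t),\partial_th(t))\in\mathcal V_N(h(t))$ for a.e. $t$, and $E_N\in L^\infty(I)$.
2. For all $(\phi,\psi)$ with $\phi\in W^{1,\infty}(Q_h)$ and $(\phi(t),\psi(t))\in\mathcal V_N(h(t))$,
$$\mathcal A(u,h;\phi,\psi)-\frac6N\int_I\int_\omega h^{-7}\psi=\lambda\int_I\mathcal W(\phi,\psi).\tag{4.2}$$
3. The following inequalities hold:
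$$\int_ID\le\lambda\int_I\mathcal W(u,v),\qquad \operatorname*{ess\,sup}_IE_N\le R:=\frac1T\int_IE_N+\int_I|\mathcal W(u,v)|.\tag{4.3}$$

### 4.2 The ALE formulation

Let $\mathcal O=\omega\times(0,1)$. For $h\in\mathcal H_N$, the Arbitrary Lagrangian–Eulerian (ALE) map $A_h(x,z)=(x,zh(x))$ sends $\mathcal O$ onto $\Omega_h$. We represent a pair $(u,v)$ by
$$[u,v]_h=(U,v)\in H:=L^2(\mathcal O)^{n+1}\times X_N,\qquad U=\sqrt h\;u\circ A_h.$$
The square root is borrowed from variable-density schemes [9]. It makes the kinetic energy equal to $\frac12\|[u,v]_h\|_H^2$ for every $h$. We write $H_1=H^1(\mathcal O)^{n+1}\times X_N$.

The Piola transform
$$(\mathcal P_h\hat\phi)\circ A_h=\big(\hat\phi^x/h,\ \hat\phi^y+z\nabla h\cdot\hat\phi^x/h\big)$$
identifies $\mathcal V_N(1)$ with $\mathcal V_N(h)$. Set $\mathcal T_h(\hat\phi,\psi)=[\mathcal P_h\hat\phi,\psi]_h$. This operator is multiplication by a smooth invertible matrix field which depends smoothly on $h\in\mathcal H_N$.

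Define the skew-symmetric form
$$b_h(a;u,\phi)=\frac12\int_{\Omega_h}\big((a\cdot\nabla)u\cdot\phi-(a\cdot\nabla)\phi\cdot u\big)$$
and the domain velocity $w=(yv/h)e_y$. The field $u-w$ vanishes on $\partial\Omega_h$ and has divergence $-v/h$. With $\Phi=\sqrt h\,\phi\circ A_h$, the chain rule and one integration by parts give
$$-\int_{\mathcal O}U\cdot\partial_t\Phi+b_h(u-w;u,\phi)=-\int_{\Omega_h}\big(u\cdot\partial_t\phi+(u\cdot\nabla)\phi\cdot u\big).\tag{4.4}$$

### 4.3 The operator splitting scheme

Let $\tau=T/K$ and $t_k=k\tau$. Denote by $f^k$, $g^k$, $F^k$ the averages of $f$, $g$, $F$ over $(t_k,t_{k+1})$. Given $h^k\in\mathcal H_N$ and $Z^k=(U^k,v^k)\in H$, we solve two sub-problems.

**Problem A1: The structure problem.** Find $h^{k+1}\in\mathcal H_N$ such that $v^{k+1/2}=(h^{k+1}-h^k)/\tau$ satisfies
$$\int_\omega\frac{v^{k+1/2}-v^k}{\tau}\,\psi+\mathcal E_N'(h^{k+1})\psi=0\qquad\text{for all }\psi\in X_N.\tag{4.5}$$
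Set $Z^{k+1/2}=(U^k,v^{k+1/2})$.

**Problem A2: The fluid problem.** With $h=h^{k+1}$ frozen, define
$$a^k\circ A_h=\frac{s}{1+\tau|s|}-z\,v^{k+1/2}e_y,\qquad s=\frac{U^k}{\sqrt h}.$$
Find $(u,v)\in\mathcal V_N(h)$ such that $Z^{k+1}=[u,v]_h$ satisfies, for all $(\phi,\psi)\in\mathcal V_N(h)$,
$$\begin{aligned}\frac1\tau\big(Z^{k+1}-Z^{k+1/2},[\phi,\psi]_h\big)_H&+b_h(a^k;u,\phi)+\int_{\Omega_h}\nabla u:\nabla\phi+\gamma\int_\omega\nabla v\cdot\nabla\psi\\&=\lambda\Big(\int_{\Omega_h}f^k\cdot\phi+\int_\omega g^k\psi\Big).\end{aligned}\tag{4.6}$$

The first term in (4.6) contains the inertia of both the fluid and the plate.

## 5. Approximate solutions

Let $E^k=\frac12\|Z^k\|_H^2+\mathcal E_N(h^k)$. Let $D^{k+1}$ be the dissipation of the solution of (4.6), and let $\mathcal W^{k+1}$ be the bracket on the right-hand side of (4.6) evaluated at that solution.

**Proposition 2.** *Problems A1 and A2 are uniquely solvable. The state $(h^{k+1},Z^{k+1})\in\mathcal H_N\times H_1$ depends continuously on $(h^k,Z^k,\lambda)\in\mathcal H_N\times H\times[0,1]$, and*
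$$E^{k+1}+\tau D^{k+1}+\tfrac12\|Z^{k+1}-Z^{k+1/2}\|_H^2+\tfrac12\|Z^{k+1/2}-Z^k\|_H^2\le E^k+\tau\lambda\mathcal W^{k+1}.\tag{5.1}$$

*Proof.* Equation (4.5) characterizes the minimizer of the strictly convex functional
$$h\mapsto\frac1{2\tau^2}\|h-h^k-\tau v^k\|_2^2+\mathcal E_N(h).$$
The minimizer exists by (4.1), and it depends continuously on the data by the implicit function theorem.

The field $a^k$ is bounded and $b_h(a^k;u,u)=0$. Hence (4.6) has a unique solution by the Lax–Milgram lemma.

For continuity, pull (4.6) back to $\mathcal V_N(1)$. The truncation makes $a^k\circ A_h\in L^3(\mathcal O)$ depend continuously on the data, and
$$|b_h(a;u,\phi)|\le C\|a\|_{L^3}\|u\|_{H^1}\|\phi\|_{H^1}.\tag{5.2}$$
The map $h\mapsto\sqrt h\,f^k\circ A_h\in L^2(\mathcal O)$ is also continuous, as one sees by approximating $f^k$ with continuous functions. Thus the coercive bilinear form and the right-hand side vary continuously in norm, and so does the solution.

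Finally, test (4.5) with $\tau v^{k+1/2}$ and use the convexity of $\mathcal E_N$. Test (4.6) with $\tau(u,v)$. The sum is (5.1). ∎

To obtain an invariant set, we switch off the loads when the initial energy is large. Fix $R_0\ge m^{-6}$ and a continuous function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,R_0]$ and $\zeta=0$ on $[2R_0,\infty)$. Put
$$R_1=\big(\sqrt{2R_0}+\sqrt2\,\|F\|_{L^1(I)}\big)^2.$$

**Proposition 3.** *For every $K$, the scheme with $\lambda=\zeta(E^0)$ has a solution such that $(h^K,Z^K)=(h^0,Z^0)$ and $\max_kE^k\le R_1$.*

*Proof.* The set $\mathcal K=\{(h^0,Z^0):E^0\le R_1\}$ is nonempty, closed, bounded and convex. By (2.1) and (5.1),
$$\sqrt{E^{k+1}}\le\sqrt{E^k}+\sqrt2\,\tau\lambda F^k.$$
If $E^0\le2R_0$, this gives $E^k\le R_1$ for $k\le K$. If $E^0>2R_0$, then $\lambda=0$ and $E^k\le E^0$.

Hence the period map $(h^0,Z^0)\mapsto(h^K,Z^K)$ sends $\mathcal K$ into itself. It is continuous by Proposition 2. Its image is relatively compact, because (5.1) bounds $Z^K$ in $H_1$. Schauder's theorem gives a fixed point. ∎

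## 6. Convergence of approximate solutions

We will use the following elementary variant of the Aubin–Lions lemma twice.

**Lemma 2.** *Let $B_1\subset B_0$ be a compact embedding of Hilbert spaces, and let $(Z_j)$ be bounded in $L^\infty(I;B_0)\cap L^2(I;B_1)$. Suppose that, for a.e. $t$, all subsequences of $(Z_j(t))$ that are bounded in $B_1$ and convergent in $B_0$ have the same limit. Then $(Z_j)$ converges in $L^2(I;B_0)$.*

*Proof.* Fix $L>0$, and let $G_{ij}$ be the set of times at which both $\|Z_i\|_{B_1}\le L$ and $\|Z_j\|_{B_1}\le L$. By compactness and the hypothesis, $1_{G_{ij}}\|Z_i-Z_j\|_{B_0}\to0$ a.e. as $i,j\to\infty$. By dominated convergence, the same holds in $L^2(I)$. Since $|I\setminus G_{ij}|\le C/L^2$, we get $\limsup\|Z_i-Z_j\|_{L^2(I;B_0)}\le C/L$. ∎

**Proposition 4.** *For every $N$ and every $R_0\ge m^{-6}$, there is a regularized solution with some load factor $\lambda\in[0,1]$. If its constant $R$ in (4.3) satisfies $R<R_0$, then $\lambda=1$.*

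*Proof.* We let $\tau\to0$ in Proposition 3 and pass to subsequences without relabeling. Constants may depend on $N$ and $R_0$. Let $h_\tau$ and $Z_\tau$ equal $h^{k+1}$ and $Z^{k+1}$ on $(t_k,t_{k+1}]$.

**STEP 1: Bounds.** The $h^k$ stay in a compact subset of $\mathcal H_N$, and $\|v^{k+1/2}\|_2^2\le2R_1$. Thus $h_\tau$ converges uniformly to a Lipschitz map $h:I\to\mathcal H_N$. We may also assume that the load factors converge to some $\lambda$.

Summing (5.1) over a period shows that $Z_\tau$ is bounded in $L^\infty(I;H)\cap L^2(I;H_1)$. It also shows that the step functions built from $Z^k$ and from $Z^{k+1/2}$ differ from $Z_\tau$ by $O(\sqrt\tau)$ in $L^2(I;H)$.

**STEP 2: Strong convergence.** Fix $\Theta\in\mathcal V_N(1)$, and set $\ell^k=(Z^k,\mathcal T_{h^k}\Theta)_H$. Then
$$\ell^{k+1}-\ell^k=(Z^{k+1}-Z^k,\mathcal T_{h^{k+1}}\Theta)_H+\big(Z^k,(\mathcal T_{h^{k+1}}-\mathcal T_{h^k})\Theta\big)_H.$$
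The last term is $O(\tau)$. The first term is given by the sum of (4.5) and (4.6). By (5.2) and the bound $\|U^k\|_{L^3}\le C\|U^k\|_{H^1}^{1/2}$, the quotients $(\ell^{k+1}-\ell^k)/\tau$ are bounded in $L^{4/3}(I)$.

The Arzelà–Ascoli theorem and a diagonal argument now show that $(Z_\tau(t),\mathcal T_{h_\tau(t)}\Theta)_H$ converges for every $t$ and every $\Theta$ in a countable dense subset of $\mathcal V_N(1)$. Any limit of an $H_1$-bounded subsequence of $Z_\tau(t)$ lies in $\mathcal T_{h(t)}\mathcal V_N(1)$, so it is determined by these numbers.

By Lemma 2, $Z_\tau\to Z=[u,v]_h$ in $L^2(I;H)$. It follows that $v=\partial_th$, and that the pulled-back fields $a^k$ converge to $(u-w)\circ A_h$ in $L^2(I\times\mathcal O)$.

**STEP 3: The limit equation.** A test function in (4.2) satisfies $[\phi,\psi]_h=\mathcal T_h\Theta$, where $\Theta$ is Lipschitz on $I\times\mathcal O$ and takes values in $\mathcal V_N(1)$. Let $\Theta^{k+1}$ be its average over $(t_k,t_{k+1})$. Test (4.5) and (4.6) with the pair represented by $\Phi^{k+1}=\mathcal T_{h^{k+1}}\Theta^{k+1}$, multiply by $\tau$, and sum over a period. The inertial terms become
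$$-\sum_k(Z^k,\Phi^{k+1}-\Phi^k)_H.$$
The quotients $(\Phi^{k+1}-\Phi^k)/\tau$ are bounded and converge weakly* to $\partial_t(\mathcal T_h\Theta)$. The step functions $\Phi^{k+1}$ converge uniformly, and their spatial gradients are bounded and converge in $L^2$. Together with Step 2 and the weak convergence of $Z_\tau$ in $L^2(I;H_1)$, this allows us to pass to the limit in every term. By (4.4), the limit is (4.2).

**STEP 4: The energy.** The sum of (5.1) over a period gives the first inequality in (4.3), by lower semicontinuity. Periodicity and (5.1) also give
$$E^k\le E^j+\sum_i\tau|\mathcal W^i|\qquad\text{for all }j,k.$$
Averaging in $j$ and using Step 2, we find $\limsup_{\tau\to0}\max_kE^k\le R$. This proves the second inequality in (4.3). If $R<R_0$, it also shows that $\zeta(E^0)=1$ for small $\tau$. ∎

## 7. The uniform energy estimate

This section contains the main estimate of the paper.

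**Proposition 5.** *There is a constant $R_*$, depending only on $T$, $m$, $\gamma$ and $\|F\|_{L^2(I)}$, such that every regularized solution, for every $N$ and every $\lambda\in[0,1]$, satisfies*
$$R+\int_ID+\int_I\|\nabla\Delta h\|_2^2\le R_*.$$

*Proof.* The symbol $\lesssim$ allows constants with the same dependence as $R_*$. Put
$$\Lambda=1+R,\qquad Y(t)=\|\nabla\Delta h(t)\|_2.$$
We use the Sobolev and Gagliardo–Nirenberg inequalities of the two-dimensional torus, which also hold for $n=1$.

**STEP 1: The velocity.** Since $\|h\|_1=m$ and $\|h\|_\infty\lesssim\|h\|_1^{1/3}\|h\|_{H^2}^{2/3}$, we can fix a number $M$ with
$$\max\{1,\,2m,\,\max_{I\times\omega}h\}\le M\lesssim\Lambda^{1/3}.$$
The plate velocity has mean zero, so $\|v\|_{H^1}^2\lesssim D$. Define
$$\delta(x)=\Big(\int_0^{h}|\nabla u|^2dy\Big)^{1/2},\qquad \varrho(x)=\Big(\int_0^M|u|^2dy\Big)^{1/2}.$$
Since $u$ vanishes at the bottom and $\partial_yu=0$ above the plate,
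$$|u(x,y)|^2\le y\,\delta(x)^2,\qquad \|\delta\|_2^2\le D.\tag{7.1}$$
In particular, the integral of $|u|^2$ over $\{y<2m\}$ is $\lesssim D$.

For $y>2m$, the set $S_y=\{h>y\}$ has measure at most $1/2$, and $u(\cdot,y)-ve_y$ vanishes outside it. The Hölder and Poincaré–Sobolev inequalities give
$$\int_{S_y}|u|^2dx\le|S_y|^{1/2}\|u(\cdot,y)\|_4^2\lesssim|S_y|^{1/2}\Big(\int_{S_y}|\nabla u|^2dx+D\Big).$$
We integrate in $y$ and use $\int_0^M|S_y|^{1/2}dy\le\sqrt{mM}$. This yields
$$\|u\|_{\Omega_h}^2+\|v\|_2^2\lesssim M^{1/2}D\lesssim\Lambda^{1/6}D.$$
Together with (2.1) and (4.3), this implies
$$\int_ID+\int_I|\mathcal W(u,v)|\lesssim\Lambda^{1/6},\qquad \int_I\big(\|u\|_{\Omega_h}^2+\|v\|_2^2\big)\lesssim\Lambda^{1/3}.\tag{7.2}$$

Finally, $u=ve_y$ above the plate, so $\|\varrho\|_2^2\lesssim M\Lambda$ and $\|\varrho\|_{H^1}^2\lesssim MD$. Hence
$$\|\varrho\|_6\lesssim\|\varrho\|_2^{1/3}\|\varrho\|_{H^1}^{2/3}\lesssim\Lambda^{1/3}D^{1/3}.\tag{7.3}$$

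**STEP 2: The geometry.** Let
$$\kappa=|\nabla^2h|+\frac{|\nabla h|^2}{h}.$$
The following argument is due to Lions and Villani [17]. For $r=2,3$, integration by parts gives
$$\int_\omega\frac{|\nabla h|^{2r}}{h^r}=\frac1{r-1}\int_\omega h^{1-r}\operatorname{div}\big(|\nabla h|^{2r-2}\nabla h\big)\lesssim\int_\omega\Big(\frac{|\nabla h|^2}{h}\Big)^{r-1}|\nabla^2h|.$$
By Hölder's inequality, $\|\kappa\|_r\lesssim\|\nabla^2h\|_r$, with no dependence on $\min h$. Therefore
$$\|\kappa\|_2\lesssim\Lambda^{1/2},\qquad \|\kappa\|_3\lesssim\|\nabla^2h\|_2^{2/3}Y^{1/3}\lesssim\Lambda^{1/3}Y^{1/3}.\tag{7.4}$$

**STEP 3: The test function.** Let $\chi(z)=3z^2-2z^3$, and define in $\Omega_h$
$$\Psi=\chi(y/h)\,\nabla h,\qquad \phi=(\partial_y\Psi,\,-\operatorname{div}_x\Psi),\qquad \psi=-\Delta h.$$
We have $\chi(0)=\chi'(0)=\chi'(1)=0$ and $\chi(1)=1$, so this pair is admissible in (4.2). Differentiating and using $|\nabla h|\le\sqrt{h\kappa}$, we get
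$$|\phi^x|\lesssim\sqrt{\kappa/h},\qquad |\phi^y|\lesssim\kappa,\tag{7.5}$$
$$|\nabla_x^2\Psi|\lesssim|\nabla^3h|+\kappa^{3/2}h^{-1/2},\qquad |\partial_t\Psi|\lesssim|\nabla v|+|v|\sqrt{\kappa/h}.$$
Integration over $0<y<h$ removes the negative powers of $h$ from the squares of these bounds. By (7.4) and $\int_\omega v^2\kappa\le\|v\|_4^2\|\kappa\|_2$,
$$\|\phi\|_{\Omega_h}^2\lesssim\Lambda^{4/3},\qquad \|\nabla_x^2\Psi\|_{\Omega_h}^2\lesssim\Lambda^{1/3}Y^2+\Lambda Y,\qquad \|\partial_t\Psi\|_{\Omega_h}^2\lesssim\Lambda^{1/2}D.\tag{7.6}$$

We now examine the terms of (4.2). Below, $\varepsilon>0$ is a small fixed number.

*The plate.* Its contribution, including the repulsive potential, is
$$Y^2+\frac{14}{3N}\|\nabla(h^{-3})\|_2^2-\|\nabla v\|_2^2+\frac\gamma2\frac d{dt}\|\Delta h\|_2^2.\tag{7.7}$$
The third term is $O(D)$, and the last one integrates to zero over $I$.

*The viscous term.* We use $\partial_yu^y=-\operatorname{div}_xu^x$ and integrate by parts. No boundary terms appear, because $u^x\in H_0^1(\Omega_h)$:
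$$\begin{aligned}\int_{\Omega_h}\nabla u:\nabla\phi={}&-\int_{\Omega_h}u^x\cdot\partial_y^3\Psi+\int_{\Omega_h}\partial_yu^x\cdot\big(\Delta_x\Psi+\nabla_x\operatorname{div}_x\Psi\big)\\&-\int_{\Omega_h}\nabla_xu^y\cdot\nabla_x\operatorname{div}_x\Psi.\end{aligned}$$
The first integral is the only singular one. Since $\chi'''=-12$ and $\partial_th=-\operatorname{div}q$,
$$-\int_{\Omega_h}u^x\cdot\partial_y^3\Psi=12\int_\omega\frac{q\cdot\nabla h}{h^3}=-6\int_\omega\frac{\partial_th}{h^2}=6\frac d{dt}\int_\omega\frac1h.\tag{7.8}$$
*This term integrates to zero over a period, however small $h$ is.* By (7.6), the other two integrals are bounded by
$$CD^{1/2}\big(\Lambda^{1/6}Y+\Lambda^{1/2}Y^{1/2}\big)\le\varepsilon Y^2+C\Lambda^{1/3}D+C(\Lambda D)^{2/3}.\tag{7.9}$$

*The fluid inertia.* On the plate we have $u=ve_y$ and $\partial_t\Psi=\nabla v$. Integration by parts gives
$$\int_{\Omega_h}u\cdot\partial_t\phi=\int_{\Omega_h}(\nabla_xu^y-\partial_yu^x)\cdot\partial_t\Psi-\frac12\int_\omega v^2\Delta h,$$
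$$\int_{\Omega_h}(u\cdot\nabla)\phi\cdot u=-\int_{\Omega_h}(u\cdot\nabla)u\cdot\phi-\int_\omega v^2\Delta h.$$
By (7.6), all the terms on the right except the convective one are $O(\Lambda^{1/2}D)$.

For the convective term, (7.1) gives $\|u(x,\cdot)\|_{L^2(0,h)}\le\min\{\varrho,h\delta\}\le\sqrt{h\varrho\delta}$. By (7.5),
$$\Big|\int_{\Omega_h}(u\cdot\nabla)u\cdot\phi\Big|\lesssim\int_\omega\big(\varrho\delta\kappa+\delta\sqrt{\varrho\delta\kappa}\big)\lesssim\int_\omega\varrho\delta\kappa+D.$$
By (7.3), (7.4) and Young's inequality,
$$\int_\omega\varrho\delta\kappa\le\|\varrho\|_6\|\delta\|_2\|\kappa\|_3\le C\Lambda^{2/3}D^{5/6}Y^{1/3}\le\varepsilon Y^2+C\Lambda^{4/5}D.\tag{7.10}$$

*The loads.* By (2.1) and (7.6), $|\mathcal W(\phi,\psi)|\lesssim F\Lambda^{2/3}$.

We insert these estimates in (4.2), absorb the terms $\varepsilon Y^2$, and use (7.2):
$$\int_I\Big(Y^2+\frac1N\|\nabla(h^{-3})\|_2^2\Big)\lesssim\Lambda^{4/5}\int_ID+\int_I(\Lambda D)^{2/3}+\Lambda^{2/3}\lesssim\Lambda^{29/30}.\tag{7.11}$$

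**STEP 4: Closing the estimate.** It remains to bound the repulsive energy. The set $S=\{h\ge m/2\}$ has measure at least $m/(2M)$, and $s=h^{-3}$ is at most $8m^{-3}$ on $S$. Hence the mean $\bar s$ of $s$ over $\omega$ satisfies
$$\bar s\le8m^{-3}+|S|^{-1/40}\|s-\bar s\|_{40}.$$
The Poincaré–Sobolev inequality gives
$$\int_\omega h^{-6}\lesssim1+M^{1/20}\|\nabla(h^{-3})\|_2^2\lesssim1+\Lambda^{1/60}\|\nabla(h^{-3})\|_2^2.$$
We combine this with $\|\Delta h\|_2\lesssim Y$, (7.2) and (7.11), and obtain
$$R=\frac1T\int_IE_N+\int_I|\mathcal W(u,v)|\lesssim(1+R)^{59/60}.$$
Since $R$ is finite, it is bounded by a constant. The other two bounds follow from (7.2) and (7.11). ∎

Choose $R_0>\max\{R_*,m^{-6}\}$ in Proposition 4. For every $N$ we then obtain a regularized solution $(u_N,h_N)$ with the full load $\lambda=1$, and these solutions obey Proposition 5.

## 8. The limiting problem and weak solution

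The functions $h_N$ are bounded in $L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)\cap L^2(I;H^3)$. Along a subsequence, they converge uniformly to a continuous function $h\ge0$ in the same space, with mean $m$.

Fix $M>\sup_N\max h_N$, and let $B=\omega\times(0,M)$. The extended pairs $(u_N,v_N)$ are bounded in
$$L^\infty\big(I;L^2(B)\times L^2(\omega)\big)\cap L^2\big(I;H^1(B)\times H^1(\omega)\big).$$
We may assume that they converge weakly to $(u,v)$. Then $v=\partial_th$. By the uniform convergence of $h_N$, we have $(u(t),v(t))\in\mathcal V(h(t))$ for a.e. $t$.

### 8.1 Construction of the appropriate test functions

Let $(\phi,\psi)$ be generated by $\phi^x\in C_c^\infty(Q_h)^n$, and put $\xi=\int\phi^x\,dy$. For large $N$, the support of $\phi^x$ lies in $Q_{h_N}$. To make the pair admissible in (4.2), we still need its plate component to lie in $X_N$. Let $P_N$ denote Fourier truncation, and set
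$$\Psi_N=\chi(y/h_N)(P_N\xi-\xi),\qquad \phi_N=\phi+(\partial_y\Psi_N,-\operatorname{div}_x\Psi_N),\qquad \psi_N=P_N\psi.$$
This pair is admissible.

By (4.1) and Bernstein's inequality, the sup norms of $h_N^{-1}$, $\nabla h_N$, $\nabla^2h_N$, $v_N$ and $\nabla v_N$ grow at most polynomially in $N$. On the other hand, $P_N\xi-\xi$ and all its derivatives decay faster than any power of $N$. Consequently,
$$\|\phi_N-\phi\|_{W^{1,\infty}(Q_{h_N})}+\|\psi_N-\psi\|_{C^2}\to0,\qquad \frac1N\|h_N^{-7}\psi_N\|_{L^\infty}\to0.\tag{8.1}$$
For the second limit we also used that $h_N$ is bounded below on the support of $\psi$.

### 8.2 Strong convergence

**Lemma 3.** *Along a subsequence, $(u_N,v_N)\to(u,v)$ in $L^2(I\times B)\times L^2(I\times\omega)$.*

*Proof.* Choose a countable set $\mathcal D\subset C_c^\infty(B)^n$ with the following property. Every element of $C_c^\infty(B)^n$ can be approximated in $C^1$ by elements of $\mathcal D$ supported in an arbitrarily small neighborhood of its support.

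Take $\phi^x\in\mathcal D$ and a time interval $J$ with rational endpoints such that $\overline J\times\operatorname{supp}\phi^x\subset Q_h$. The construction of Section 8.1 applies on $J$. Test (4.2) with $\theta(t)(\phi_N,\psi_N)$, where $\theta\in C_c^\infty(J)$. By Proposition 5 and (8.1), the functions
$$t\mapsto\int_{\Omega_{h_N(t)}}u_N\cdot\phi_N+\int_\omega v_N\psi_N$$
are bounded in $H^1(J)$. After a diagonal extraction, for each of these countably many pairs $(J,\phi^x)$, the numbers
$$\int_{\Omega_{h_N(t)}}u_N(t)\cdot\phi+\int_\omega v_N(t)\psi\tag{8.2}$$
converge for a.e. $t\in J$.

Fix a time $t$ outside the exceptional null sets. Consider two subsequences of $(u_N(t),v_N(t))$ that are bounded in $H^1$ and converge in $L^2$. Both limits belong to $\mathcal V(h(t))$. By (8.2) and the choice of $\mathcal D$, their difference is orthogonal in $L^2(\Omega_{h(t)})\times L^2(\omega)$ to every generated pair. By Lemma 1, the difference is zero. Lemma 2 completes the proof. ∎

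### 8.3 Passing to the limit

The characteristic functions of $Q_{h_N}$ converge a.e. to that of $Q_h$. Hence
$$1_{Q_{h_N}}u_N\to1_{Q_h}u\ \text{ strongly in }L^2,\qquad 1_{Q_{h_N}}\nabla u_N\rightharpoonup1_{Q_h}\nabla u\ \text{ weakly in }L^2.$$
Together with (8.1), these limits turn (4.2), tested with $(\phi_N,\psi_N)$, into (3.2). The first inequality in (4.3) and the bounds of Proposition 5 pass to the limit by lower semicontinuity. We have proved the following result.

**Theorem (Main Theorem).** *Let $n\in\{1,2\}$ and $T,m,\gamma>0$. Let $f$ and $g$ be $T$-periodic loads as in Section 1.1, of arbitrary size. Then problem (1.1)–(1.5) has a time-periodic weak solution $(u,h)$ in the sense of Definition 1. It satisfies $h\in L^2(I;H^3(\omega))$ and*
$$\operatorname*{ess\,sup}_IE+\int_ID+\int_I\|\nabla\Delta h\|_2^2\le C\big(T,m,\gamma,\|F\|_{L^2(I)}\big).$$

For steady loads, the damping is not needed.

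**Corollary.** *Let $\gamma\ge0$ and $m>0$, and let $f$ and $g$ be independent of time and of arbitrary size. Then (1.1)–(1.5) has a time-independent weak solution with $h\in H^3(\omega)$.*

*Proof.* First take $\gamma=1$ and $T=1$. For each $N$, Propositions 4 and 5 provide a regularized solution of period $1/N$ with $\lambda=1$.

This solution is also a regularized solution of period 1. Indeed, (4.2) for a 1-periodic test function follows by testing with the sum of its translates by $j/N$, $0\le j<N$. The inequalities (4.3) persist, because enlarging the period can only increase $R$.

Proposition 5 with $T=1$ therefore applies to all these solutions, and so does the passage to the limit above. Since $(u_N,h_N)$ is invariant under time shifts in $N^{-1}\mathbb Z$, the strong limit is invariant under all time shifts. Thus $v=0$, every term containing $\gamma$ vanishes, and the limit solves the problem for every $\gamma\ge0$. ∎

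## 9. Conclusions

We have shown that a viscous incompressible fluid beneath a viscoelastic plate admits a time-periodic motion for every periodic load, in two and three dimensions. The splitting scheme supplies a period map with a fixed point. Identity (7.8) supplies the bound: the singular viscous resistance of a narrow gap, tested against the slope of the plate, has zero mean over a period.

Two assumptions remain. Lateral periodicity makes $\Delta h$ an admissible test function. Structural damping controls the term $\|\nabla\partial_th\|_2^2$ in (7.7), and it is also used in the velocity estimates of Section 7. The Main Theorem therefore does not contain the small-data theorems [13, 14] for undamped plates. For large time-dependent loads, the undamped case and the case of a clamped plate remain open.
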